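\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Vect}{\mathbf{Vec}}
\newcommand{\Filt}{\mathbf{Filt}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\aone}{\mathbb A^1}
\newcommand{\PP}{\mathbb P}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pf}{\mathrm{perf}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tE}{\widetilde E}
\newcommand{\tf}{\tilde f}
\newcommand{\cond}[1]{\textup{\textbf{(#1)}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
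\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nex}[thm]{Non-example}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Equivariant bundles on spherical varieties\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We classify the equivariant vector bundles on any spherical variety over an algebraically closed field of any characteristic. The classifying data are those of Asok and Parson \cite{AP}: a representation of the generic stabilizer, together with finitely many filtrations. Their theorem extends work of Klyachko on toric varieties \cite{Kl} and of Kato on group compactifications \cite{Ka}. It assumes that the characteristic is $0$, that the variety is toroidal, and that it is ``neutralizable''. We remove all three hypotheses. Related results are due to Asok \cite{As}, for certain affine spherical varieties, and to Mason-Brown and Tao \cite{MT}, for varieties whose boundary orbits have codimension one. Our main concern is positive characteristic, where stabilizers can be non-reduced, the local structure theorem fails, and singularities need not be rational.

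The first difference is already visible in the basic example of \cite{AP}. Let $G=\mathrm{PGL}_2$ act diagonally on $X=\PP^1\times\PP^1$, and let $x=(1,0)$ in affine coordinates. The derivative at $0$ identifies the stabilizer of $x$ with $\gm$, so its representations are graded vector spaces $V=\bigoplus V_n$. Write $\binom Nm$ for the operator that multiplies $V_n$ by the integer $\binom nm$.

\begin{thm}\label{thm:example}
In every characteristic, the fiber at $x$ gives an equivalence between
\begin{itemize}
\item the category of $G$-equivariant vector bundles on $\PP^1\times\PP^1$, and
\item the category of finite-dimensional graded vector spaces $V$ with a finite decreasing filtration $F^\bullet$, by subspaces that need not be graded, such that $\binom Nm F^i\subset F^{i-m}$ for all $i$ and all $m\ge1$.
\end{itemize}
\end{thm}

The case $m=1$ is the Lie-algebra condition of \cite{AP}. It implies the others in characteristic $0$, but not in characteristic $p$.

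Our main result, Theorem \ref{thm:main}, identifies the equivariant bundles on a general spherical variety $X$ with the filtered representations satisfying four conditions. Condition \cond{K} is Klyachko's. Condition \cond{C} restricts matrix coefficients and replaces the Lie-algebra condition. Condition \cond{O} asks that the associated graded representations extend to the stabilizers of the boundary orbits. Condition \cond{P} asks for a presentation as a quotient of a twisted $G$-module. We also examine when the last and least explicit of these is needed.
\begin{itemize}
\item It follows from the other three if the characteristic is $0$, if $X$ is smooth, or if $X$ has suitable Frobenius splittings. The last case covers all normal embeddings of reductive groups.
\item For every $X$ in characteristic $p$, it follows from the other three after a Frobenius twist.
\item In every characteristic $p>0$ there is an $X$ for which it does not follow from the other three.
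\end{itemize}
A classification of equivariant principal bundles is a corollary.

\subsubsection*{Overview}
Section \ref{s:descent} collects the descent theorems that we quote. Section \ref{s:local} constructs a toric slice, treats a single boundary divisor, and proves Theorem \ref{thm:example}. Section \ref{s:general} states and proves Theorem \ref{thm:main}. As in \cite{AP}, we restrict the action groupoid to the slice. The resulting groupoid need not be flat, and the main work is to construct a descent datum on it nonetheless. Section \ref{s:remarks} compares the result with earlier ones and shows that \cond{P} cannot always be dropped.

\section{Groupoids, perfection, and descent}\label{s:descent}
Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$, and $G$ is a connected reductive group over $k$. Representations are finite-dimensional, and filtrations are finite and decreasing. We write $\Vect^G(X)$ for the category of equivariant vector bundles on $X$. Two extensions of a bundle given on a dense open set are called \emph{equal} if the identity extends to an isomorphism between them.

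For a morphism $\gamma:Z\to X$ to a $G$-variety, the \emph{induced groupoid} is
\[
R=\{(g,z,z')\in G\times Z\times Z : g\gamma(z)=\gamma(z')\}.
\]
A \emph{representation} of $R$ is a bundle $\cE$ on $Z$ with an isomorphism $\psi:\cE_z\to\cE_{z'}$ over $R$ satisfying the cocycle condition. Since $(G\times Z)\times_X(G\times Z)=G\times R$, this is a $G$-equivariant descent datum along $G\times Z\to X$. Flat descent gives the following (\emph{cf.} \cite[\S2]{AP}).

\begin{prop}\label{prop:flatdescent}
If $G\times Z\to X$ is faithfully flat of finite type, then $\gamma^*$ is an equivalence between $\Vect^G(X)$ and the category of representations of $R$.
\end{prop}

\begin{ex}[Rees bundles]
A filtered vector space $(V,F^\bullet)$ defines the $\gm$-equivariant bundle on $\aone$ with module of sections $\bigoplus_i F^iV\,t^{-i}$. Its fibers at $1$ and $0$ are $V$ and $\gr V$. This construction is an equivalence of categories. Thus if $E\in\Vect^G(X)$, and $\lambda$ is a cocharacter of $G$ for which $\lim_{t\to0}\lambda(t)x$ exists, then $E_x$ acquires a filtration $F_\lambda^\bullet$. For $E=X\times M$ with $M$ a $G$-module, $F_\lambda^i$ is the sum of the $\lambda$-weight spaces of weight at least $i$.
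\end{ex}

A dominant morphism from a variety to a normal variety is universally open if its non-empty fibers all have the same dimension \cite[14.4.4]{EGA}. Surjections of finite type that are universally open or proper are $h$-covers. For $p>0$, we write $Z_\pf$ for the perfection of $Z$ and $E_\pf$ for the pullback of a bundle $E$ to it.

\begin{thm}[{Bhatt--Scholze \cite[Theorems 1.2 and 1.3]{BS}}]\label{thm:BS}
Let $p>0$, and let $Z'\to Z$ be an $h$-cover of $k$-schemes of finite type.
\begin{itemize}
\item[(a)] Vector bundles and their morphisms satisfy effective descent along $Z'_\pf\to Z_\pf$.
\item[(b)] If $Z'\to Z$ is proper with connected geometric fibers, pullback identifies the bundles on $Z_\pf$ with the full subcategory of bundles on $Z'_\pf$ that are trivial on all geometric fibers.
\end{itemize}
\end{thm}

\begin{thm}[{Greb--Kebekus--Peternell--Taji \cite[Theorem 1.2]{GKPT}}]\label{thm:GKPT}
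Let $p=0$, and let $Z'\to Z$ be a projective birational morphism of normal quasi-projective varieties. Suppose that $(Z,\Delta)$ is klt for some effective $\Q$-divisor $\Delta$. If a bundle on $Z'$ and its dual are both nef on all curves in fibers, then it is the pullback of a bundle on $Z$.
\end{thm}

The latter is proved over $\mathbb C$ and holds over $k$ by the Lefschetz principle. It applies to every quasi-projective spherical variety $Z$ in characteristic $0$, by \cite[\S5]{AB}. (To obtain $\Delta$, subtract from the standard $B$-stable anticanonical divisor a small multiple of an effective $B$-stable Cartier divisor containing all non-open $G$-orbits, and replace each color by an average of general translates.)

\section{Slices and local structure}\label{s:local}
Fix a Borel subgroup $B$ and a spherical variety $(X,x)$, so that $X$ is a normal $G$-variety and $Bx$ is open. Let $H$ be the scheme-theoretic stabilizer of $x$, and put $X^o=G/H$ and $K=k(X)$. For an $H$-module $(V,\rho)$, let $V^o$ be the associated bundle on $X^o$. A \emph{color} is the closure of a $B$-stable prime divisor of $X^o$. Let $\Lambda$ be the lattice of characters $\chi$ of $B$ for which there is an $f_\chi\in K$ with $f_\chi(bx)=\chi(b)$, and let $r$ be its rank.

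We use the Luna--Vust theory in the form given in \cite{Kn91}, which is valid in all characteristics.
\begin{itemize}
\item Evaluation on the $f_\chi$ identifies the $G$-invariant $\Q$-valued valuations of $K$ with a convex polyhedral cone $\cV\subset\Hom(\Lambda,\Q)$ of dimension $r$.
\item Each orbit $Y$ has a strictly convex cone $\sigma_Y$. The invariant valuations with center $\overline Y$ are those in the relative interior of $\sigma_Y$. The orbits whose closures contain $Y$ correspond to the faces of $\sigma_Y$ whose relative interiors meet $\cV$. Their union $X_Y$ is open, and it has an ample $G$-linearized line bundle by Sumihiro's theorem.
\item The complement of the $B$-stable prime divisors not containing $Y$ is an affine open set, the \emph{chart} of $Y$. It meets $Y$ in the open $B$-orbit of $Y$. The function $f_\chi$ is regular on it exactly when $\chi\ge0$ on $\sigma_Y$.
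\item An embedding of $X^o$ is \emph{toroidal} if no color contains an orbit. Toroidal embeddings correspond to fans in $\cV$, and the complete ones to fans with support $\cV$. We write $Y_\tau$ for the orbit attached to a cone $\tau$ of such a fan.
\end{itemize}

\subsubsection*{Simplification: a toric slice}
The next statement is a global form of Knop's local structure theorem up to finite morphisms \cite[\S1]{Kn93}. We give a proof because we need a single torus that works for all cones.

\begin{prop}\label{prop:slice}
There is a maximal torus $T\subset B$ with the following property. Let $\tau$ be a cone in the fan of a toroidal embedding of $X^o$. Then $Y_\tau$ has codimension $\dim\tau$. If $\lambda$ is a cocharacter of $T$ and $\lambda|_\Lambda$ lies in the relative interior of $\tau$, then $\lim_{t\to0}\lambda(t)x$ exists and lies in the open $B$-orbit of $Y_\tau$.
\end{prop}

\begin{proof}
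After conjugating by $B$, we may instead fix $T$ and look for a suitable point $x_1\in Bx$. First consider one complete toroidal embedding $X'$, and let $X'_0$ be the complement of its colors. The $f_\chi$ define a $B$-equivariant affine morphism $\kappa$ from $X'_0$ to the toric variety with character lattice $\Lambda$ and the same fan. The preimage of the toric orbit of $\tau$ is the $B$-orbit $Y_\tau\cap X'_0$.

\smallskip\noindent\emph{Step 1. Dimensions.} Let $d_\tau$ be the fiber dimension of $\kappa$ over that orbit, and let $\sigma\supset\tau$ be a maximal cone. Semicontinuity gives $d_0\le d_\tau\le d_\sigma$. A full flag of faces of $\sigma$ gives a strictly decreasing chain of orbit closures, so $d_0+r=\dim X\ge d_\sigma+r$. Hence every $d_\tau$ equals $d=\dim X-r$, and $Y_\tau$ has codimension $\dim\tau$.

\smallskip\noindent\emph{Step 2. Equations for the slice.} The sum of the colors is linearly equivalent to each of its translates, and these have no common point. So it is Cartier, and a multiple of it is the divisor of a $B$-eigensection $\omega$ of a linearized line bundle. Let $W$ be the $G$-module generated by $\omega$, and let $\varphi:X'\to\PP(W^*)$ be the associated morphism. Then $X'_0$ is the preimage of the affine space $\{\omega\ne0\}$. This space has a unique $T$-fixed point $w$, because $W$ is a highest weight module.

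For a maximal cone $\sigma$, the orbit $Y_\sigma$ is complete. Its point $y_\sigma$ fixed by the opposite Borel subgroup lies in $X'_0$, so it maps to $w$. The fiber of $Y_\sigma\to Gw$ over $w$ is complete, connected and affine, so $Y_\sigma\to Gw$ is bijective. Let $U$ be the unipotent radical of the parabolic subgroup that contains $B$ and is opposite to the reduced stabilizer of $w$. Then $\dim U=d$, and $U\to Gw\cap\{\omega\neq0\}$ is bijective.

For each of the $d$ roots $\beta$ of $U$, let $n_\beta\in G$ represent the reflection in $\beta$, and put $z_\beta=(n_\beta\omega)/\omega$. This $T$-eigenfunction vanishes at $w$. It vanishes at no other point of $U_\beta w$, since $U_\beta w\setminus\{w\}$ is a $T$-orbit with $n_\beta w$ in its closure. A closed $T$-stable subset of $U\cong\prod U_\beta$ that contains a point other than $1$ contains some $U_\beta$. Indeed, it is a cone for a regular dominant cocharacter, its projectivization has a $T$-fixed point, and no two of the roots are proportional. So $w$ is the only common zero of the $z_\beta$ on $Uw$. The common zero locus of the $z_\beta$ in $X'_0$ therefore meets each closed orbit $Y_\sigma$ exactly in $y_\sigma$.

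Let $Z$ be an irreducible component of this locus passing through one of the $y_\sigma$. Then $\dim Z\ge r$, and $y_\sigma$ is a whole fiber of $\kappa|_Z$. Hence $\dim Z=r$ and $\kappa|_Z$ is dominant. So $Z$ contains a point $x_1\in Bx$, and $Tx_1$ is dense in $Z$.

If $\sigma$ is any maximal cone with $y_\sigma\in Z$, then $\kappa|_Z$ is finite over the affine toric variety of $\sigma$. To see this, note that the preimage of the latter in $Z$ is affine, with a dense $T$-orbit and a fixed point. Its coordinate ring is thus positively graded by a cocharacter of $T$, and the graded Nakayama lemma applies.

\smallskip\noindent\emph{Step 3. Crossing a wall.} Suppose that $y_\sigma\in Z$ and that the maximal cone $\sigma'$ shares a facet $\tau$ with $\sigma$. By finiteness, $Z$ contains a point $y\in Y_\tau$, and $\dim Ty=1$. The weights of the $B$-eigenfunctions on $By$ therefore span a line. So each such function has a positive power proportional to an integer power of $f_\chi$, where $\chi$ generates $\Lambda\cap\tau^\perp$. Now $f_\chi$ vanishes on one of $Y_\sigma,Y_{\sigma'}$, and $f_\chi^{-1}$ vanishes on the other. Hence no non-zero regular $B$-eigenfunction on $\overline{Y_\tau}\cap X'_0$ vanishes on both.

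It follows that $\varphi(\overline{Y_\tau})=Gw$. Otherwise the ideal of $Uw$ in the affine variety $\varphi(\overline{Y_\tau})\cap\{\omega\ne0\}$ would contain a non-zero $B$-eigenfunction, whose pullback would vanish on both. As all $z_\beta$ vanish at $y$, we get $\varphi(y)=w$. The closure of $Ty$ in $X'$ is then contained in $X'_0$, and hence in $Z$. Its image under $\kappa$ is the complete toric curve of $\tau$. So $Z$ meets $Y_{\sigma'}$, that is, $y_{\sigma'}\in Z$.

\smallskip\noindent\emph{Step 4. Conclusion.} Since $\cV$ is convex, Step 3 shows that $Z$ contains every $y_\sigma$. So $\kappa|_Z$ is finite, and $\lim\lambda(t)x_1$ exists in $X'_0$ whenever $\lambda|_\Lambda\in\cV$. Applying $\kappa$ identifies the orbit containing this limit. Under a morphism of complete toroidal embeddings, the complement of the colors pulls back to the complement of the colors. Any two such embeddings are dominated by a third, so $x_1$ works for all of them. Finally, each strictly convex polyhedral cone in $\cV$ belongs to a fan with support $\cV$.
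\end{proof}

\paragraph*{Slicing.} Fix such a $T$, and a subtorus $A\subset T$ for which $\Lambda\to\mathrm X^*(A)$ is injective with finite cokernel. We regard $\mathrm X_*(A)$ as a lattice in $\Hom(\Lambda,\Q)$. Neutralizability in the sense of \cite{AP} means that the cokernel can be made trivial; we do not assume this.

The cones $\tau_Y=\sigma_Y\cap\cV$ and their faces form a fan $\Sigma$. It defines a toroidal embedding $\tX$ with a proper birational morphism $\pi:\tX\to X$. The morphism $\pi$ is projective over each $X_Y$, since $\pi^{-1}(X_Y)$ has only one closed orbit. It is an isomorphism over $X_Y$ if no color contains $Y$.

Let $S$ be the toric $A$-variety with fan $\Sigma$. For $\tau\in\Sigma$, let $s_\tau\in S$ be the distinguished point, and let the subtorus $A_\tau$ be its stabilizer. For $\lambda\in\mathrm X_*(A)$ in the relative interior of $\tau$, put $s_\lambda=\lim_{t\to 0}\lambda(t)=s_\tau$. By Proposition \ref{prop:slice}, a function on the chart of $Y_\tau$ pulls back to a Laurent polynomial on $A$ with exponents in $\tau^\vee$. So $a\mapsto ax$ extends to a morphism $\tf:S\to\tX$ that avoids the colors and satisfies $\tf^{-1}(Y_\tau)=As_\tau$. Put $f=\pi\tf$. The morphism
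\[
\mu:G\times S\longrightarrow\tX,\qquad (g,s)\longmapsto g\tf(s),
\]
is surjective. Its fibers all have the same dimension, because $As_\tau$ and $Y_\tau$ have the same codimension. Thus we have:

\begin{cor}\label{cor:open}
The morphism $\mu$ is surjective, equidimensional and universally open.
\end{cor}

\subsubsection*{Concretizing: one boundary divisor}
Let $\lambda\in\mathrm X_*(A)\cap\cV$ be non-zero, and let $X_\lambda=X^o\cup D_\lambda$ be the toroidal embedding attached to the ray through $\lambda$. It is smooth, since it is normal and the orbit $D_\lambda$ has codimension one. The map $t\mapsto\lambda(t)x$ extends to $\gamma_\lambda:\aone\to X_\lambda$. The resulting morphism $G\times\aone\to X_\lambda$ is an equidimensional surjection of smooth varieties, so it is faithfully flat. Let $G_\lambda$ be the scheme-theoretic stabilizer of $\gamma_\lambda(0)\in D_\lambda$.

Let $k[G]_{m,n}$ be the space of functions $c$ on $G$ with $c(\lambda(t')g\lambda(t))=t^m(t')^nc(g)$. Define
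\[
k[H]_\lambda^{i,j}=\text{the image in $k[H]$ of }\bigoplus_{m\ge i,\ n\le j}k[G]_{m,n}.
\]
For an $H$-module $V$ with a filtration $F^\bullet$ by vector subspaces, consider the following condition.
\begin{itemize}
\item[$\mathbf{(C_\lambda)}$] If $u\in F^iV$ and $\xi\in V^*$ vanishes on $F^{j+1}V$, then the function $h\mapsto\xi(hu)$ lies in $k[H]_\lambda^{i,j}$.
\end{itemize}
The next result is close to the description by filtered comodules in \cite{MT}. Because we use two indices, no separate condition is needed when $\gamma_\lambda$ meets $D_\lambda$ with multiplicity, even if $p$ divides that multiplicity.

\begin{prop}\label{prop:divisor}
The functor $E\mapsto(E_x,F_\lambda^\bullet)$ is an equivalence between $\Vect^G(X_\lambda)$ and the category of filtered $H$-modules satisfying $\mathbf{(C_\lambda)}$.
\end{prop}

\begin{proof}
The groupoid $R_\lambda=\{(g,t,t')\}$ induced by $\gamma_\lambda$ is closed in $G\times\mathbb A^2$ and flat over the $t$-line. Where $t\ne0$ we also have $t'\ne0$, and the formula $g=\lambda(t')h\lambda(t)^{-1}$ identifies this open subscheme with $H\times\gm^2$. By flatness, $k[R_\lambda]$ is the image of $k[G][t,t']$ in $k[H\times\gm^2]$. That is,
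\[
k[R_\lambda]=\bigoplus_{i,j}k[H]_\lambda^{i,j}\,t^{-i}(t')^{j}.
\]
By Proposition \ref{prop:flatdescent}, an equivariant extension of $V^o$ to $X_\lambda$ amounts to an extension of $\gm\times V$ to $\aone$ for which $\psi=\rho(h)$ is regular on $R_\lambda$. The cocycle condition, and with it invertibility, is automatic by flatness. Since $R_\lambda$ contains the points $(\lambda(c),t,ct)$, where $h=1$, such an extension is the Rees bundle of a filtration. With $u,\xi$ as in $\mathbf{(C_\lambda)}$, the sections $t^{-i}u$ generate this bundle and the sections $t^j\xi$ generate its dual. So $\psi$ is regular exactly when every $t^{-i}(t')^j\xi(hu)$ lies in $k[R_\lambda]$. Finally, a filtered $H$-linear map gives a map of Rees bundles that commutes with $\psi$ where $t\ne0$, and hence everywhere.
\end{proof}

In particular, $\mathbf{(C_\lambda)}$ makes $\gr V$ a representation $\rho_\lambda$ of $G_\lambda$. It is obtained by setting $t=t'=0$ in $\psi$, and $\lambda(c)$ acts on $\gr^iV$ by $c^i$.

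Each $G$-stable prime divisor $D$ of $X$ gives a ray of $\Sigma$, and $X^o$ together with the open orbit of $D$ is the corresponding $X_\lambda$. A reflexive sheaf on a normal variety is locally free in codimension one and extends uniquely across codimension two. This gives:

\begin{cor}\label{cor:reflexive}
Equivariant reflexive sheaves on $X$ are equivalent to $H$-modules with one filtration for each $G$-stable prime divisor, each satisfying $\mathbf{(C_\lambda)}$ for the primitive generator $\lambda\in\mathrm X_*(A)$ of its ray.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\lambda(t)$ be the map $z\mapsto tz$. Then $X=X_\lambda$ and $\gamma_\lambda(t)=(t,0)$. A point of $R_\lambda$ has $g(z)=cz/(1+ez)$ and $t'=ct/(1+et)$, so
\[
k[R_\lambda]=k[c^{\pm1},e,t,(1+et)^{-1}].
\]
In particular $t'/t$ is a unit. The derivative of $h=\lambda(t')^{-1}g\lambda(t)$ at $0$ is $1+et$, so $\psi=\sum_m e^mt^m\binom Nm$. Since $k[R_\lambda]/(t)$ embeds in its $e$-adic completion, regularity along $t=0$ can be tested on the coefficient of each $e^m$. It thus says that each $t^m\binom Nm$ preserves $\bigoplus F^iV\,t^{-i}$, which is the stated condition.
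\end{proof}

\section{A generalization to all spherical varieties}\label{s:general}
\subsubsection*{The conditions}
Let $\Sigma(1)$ be the set of rays of $\Sigma$, with primitive generators $n_\alpha\in\mathrm X_*(A)$. Let $\Filt^{H,\Sigma(1)}(k)$ be the category of $H$-modules $V$ equipped with a filtration $F_\alpha^\bullet$ by vector subspaces for each $\alpha\in\Sigma(1)$. The fiber at $x$, with the filtrations $F^\bullet_{n_\alpha}$, defines a functor
\[
\Phi:\Vect^G(X)\longrightarrow\Filt^{H,\Sigma(1)}(k).
\]
The first condition on an object $V$ is Klyachko's.
\begin{itemize}
\item[\cond{K}] For each $\tau\in\Sigma$ there is a grading $V=\bigoplus_{\chi\in\mathrm X^*(A)}V^\tau_\chi$ such that $F_\alpha^i=\bigoplus_{\langle\chi,n_\alpha\rangle\ge i}V_\chi^\tau$ for all $i$ and all rays $\alpha$ of $\tau$.
\end{itemize}
By \cite[Theorem 2.2.1]{Kl}, multifiltered vector spaces satisfying \cond{K} are equivalent to $A$-equivariant bundles on $S$. Let $\cE$ be the bundle attached to $V$. Each $\lambda\in\mathrm X_*(A)\cap\tau$ then gives a filtration $F_\lambda^i=\bigoplus_{\langle\chi,\lambda\rangle\ge i}V_\chi^\tau$, whose associated graded space $\gr_\lambda V$ is the fiber $\cE_{s_\lambda}$.

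\begin{defn}
Let $Q\subset A(k)$ be the finite group on which all characters in $\Lambda$ are trivial. A \emph{test set} is a set $\Xi$ of non-zero elements of $\mathrm X_*(A)\cap|\Sigma|$ with two properties. It contains all the $n_\alpha$. For each non-zero $\tau\in\Sigma$ and each $b\in Q\cap A_\tau$, it contains a $\lambda$ in the relative interior of $\tau$ with $b\in\lambda(k^\times)$.
\end{defn}

Finite test sets exist. Indeed, if $b$ has order $n$, then $b=\lambda(\zeta)$ for a cocharacter $\lambda$ of $A_\tau$ and an $n$-th root of unity $\zeta$, and we may add to $\lambda$ a large multiple of $n$ times an interior lattice point of $\tau$. Taking $b=1$ shows that a test set meets the relative interior of every non-zero cone. We fix any test set $\Xi$.
\begin{itemize}
\item[\cond{C}] For each $\lambda\in\Xi$, the filtered $H$-module $(V,F_\lambda^\bullet)$ satisfies $\mathbf{(C_\lambda)}$.
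\end{itemize}
Under \cond{C}, the group scheme $G_\lambda$ acts on $\gr_\lambda V$. It also fixes $f(s_\lambda)$, because there is an equivariant morphism $X_\lambda\to X$. For an orbit $Y$ of $X$, let $S_Y$ be $f^{-1}(Y)$ with its reduced structure.
\begin{itemize}
\item[\cond{O}] For each orbit $Y\neq X^o$ there are a homogeneous bundle $\cW$ on $Y$ and an $A$-equivariant isomorphism $\theta:\cE|_{S_Y}\to f^*\cW$ such that $\theta:\gr_\lambda V\to\cW_{f(s_\lambda)}$ is $G_\lambda$-equivariant for all $\lambda\in\Xi$ with $s_\lambda\in S_Y$.
\item[\cond{P}] For each closed orbit $Y\ne X^o$ there are a $G$-module $M$, an equivariant line bundle $\cL$ on $X_Y$, and an $H$-linear map $M\otimes\cL_x\to V$ that preserves $F_\alpha^\bullet$ for the rays $\alpha$ of $\tau_Y$ and is surjective on $\gr_\lambda$ for some $\lambda\in\Xi$ with $s_\lambda\in S_Y$.
\end{itemize}
In \cond{O}, the bundle $\cW$ is a representation of the stabilizer of a point of $Y$, and $\theta$ is determined by finitely many linear maps, one for each $A$-orbit in $S_Y$. If $\sigma_Y\subset\cV$, then $S_Y$ is the single orbit of $s=s_{\sigma_Y}$. In that case \cond{O} says that the actions of $A_{\sigma_Y}$ and of the $G_\lambda$ on $\cE_s$ extend to one action of the stabilizer of $f(s)$.

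Let $\cO_\lambda\subset K$ be the local ring of the divisor $D_\lambda$, with maximal ideal $\fm_\lambda$.

\begin{defn}
Let $p>0$. We call $X$ \emph{boundary split} if the following holds for each closed orbit $Y\ne X^o$, with generic point $\eta$. There are a $\lambda\in\Xi$ with $s_\lambda\in S_Y$ and an $\cO_{X,\eta}$-linear retraction $\epsilon:\cO_{X,\eta}^{1/p}\to\cO_{X,\eta}$ whose extension to $K^{1/p}$ maps $\fm_\lambda^{1/p}$ into $\fm_\lambda$.
\end{defn}

As $\Xi$ may be enlarged, this asks for a local Frobenius splitting compatible with one invariant valuation centered on $Y$. For a power $q$ of $p$, the \emph{Frobenius twist} $V^{(q)}$ of an object is the usual twist of the $H$-module, filtered by $F^i_\alpha(V^{(q)})=(F_\alpha^{\lceil i/q\rceil}V)^{(q)}$. It corresponds to pullback of bundles by the $q$-power Frobenius.

\subsubsection*{The classification}
\begin{thm}\label{thm:main}
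Let $(X,x)$ be a spherical variety over an algebraically closed field of characteristic $p\ge0$. The functor $\Phi$ is fully faithful. Its essential image consists of the objects satisfying \cond{K}, \cond{C}, \cond{O} and \cond{P}. Moreover, let $V$ be an object satisfying \cond{K}, \cond{C} and \cond{O}.
\begin{itemize}
\item[(a)] If $p=0$, or if $X$ is smooth, then $V$ lies in the essential image.
\item[(b)] If $p>0$, then $V^{(q)}$ lies in the essential image for all sufficiently large powers $q$ of $p$.
\item[(c)] If $X$ is boundary split, then $V$ lies in the essential image.
\end{itemize}
Except in \textup{(c)}, it suffices to impose \cond{O} on the orbits that are contained in a color.
\end{thm}

\begin{proof}
\emph{Step 1. Full faithfulness and necessity.} Full faithfulness follows from Corollary \ref{cor:reflexive}. Let $V=\Phi(E)$. Then \cond{K} holds with $\cE=f^*E$. Condition \cond{C} follows by pulling $E$ back to $X_\lambda$, and \cond{O} holds with $\cW=E|_Y$. For \cond{P}, take $\cL^{-1}$ so ample on $X_Y$ that $E\otimes\cL^{-1}$ is generated by a finite-dimensional $G$-module $M$ of sections.

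From now on, $V$ satisfies \cond{K} and \cond{C}, and it satisfies \cond{O} for the orbits contained in a color. Let $E$ and $\tE$ be the reflexive sheaves on $X$ and $\tX$ given by Corollary \ref{cor:reflexive}. For $\lambda\in\Xi$, let $E_\lambda$ be the bundle on $X_\lambda$ given by Proposition \ref{prop:divisor}. Let $S^1\subset S$ be the union of the orbits of codimension at most one. Over $S^1$ we have $\tf^*\tE=\cE$, since these are $A$-equivariant bundles with the same filtrations.

\smallskip\noindent\emph{Step 2. Extension to the normalized groupoid.} Let $R=\{(g,s,s')\}$ be the reduced scheme of the groupoid induced by $\tf$, and let $R^\nu$ be its normalization. The torus $A\times A$ acts on both, by
\[
(a,a')\cdot(g,s,s')=(a'ga^{-1},as,a's').
\]
Up to nilpotents, the projection $s:R\to S$ is a base change of $\mu$. By Corollary \ref{cor:open}, each component of $R^\nu$ is therefore dominant and equidimensional over $S$. Since $S$ is normal, $R^\nu\to S$ is universally open.

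Over $S^1$, the $G$-action on $\tE$ gives an $A\times A$-equivariant isomorphism $\psi:\cE_s\to\cE_{s'}$. The preimage of $S\setminus S^1$ has codimension at least two in $R^\nu$, so $\psi$ extends to an isomorphism over $R^\nu$.

Over the open orbit $A\subset S$, put $b=s's^{-1}\in A$. For $\chi\in\Lambda$, the rational function $f_\chi(gy)/f_\chi(y)$ on $G\times\tX$ has order zero along $G\times D$ for every $G$-stable prime divisor $D$. So it is a unit wherever $y$ and $gy$ avoid the colors. Putting $y=\tf(s)$, we see that
\begin{equation}\label{eq:unit}
\chi(b)\text{ extends to a unit on $R$, for every }\chi\in\Lambda.
\end{equation}
Since $\Lambda$ has finite index in $\mathrm X^*(A)$, normality shows that $b$ extends to a morphism $b:R^\nu\to A$. The identity $s'=bs$ holds on all of $R^\nu$.

\smallskip\noindent\emph{Step 3. The values of $\psi$.} Let $\tau\ne0$, let $z\in R^\nu(k)$ lie over $(g,s_\tau,s_\tau)$, and put $b=b(z)\in A_\tau$. We claim that for \emph{every} $\lambda\in\Xi$ in the relative interior of $\tau$,
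\begin{equation}\label{eq:value}
b^{-1}g\in G_\lambda\qquad\text{and}\qquad\psi(z)=b\circ\rho_\lambda(b^{-1}g).
\end{equation}
Here the first factor $b$ acts through the $A$-equivariant structure of $\cE$.

The base change of $R^\nu\to S$ along $\lambda:\aone\to S$ is open, so it contains a curve through $(z,0)$ that dominates $\aone$. This gives a $k[[t]]$-point of $R^\nu$ centered at $z$, with image
\[
\bigl(g(t),\ \lambda(u),\ b(t)\lambda(u)\bigr)\in R(k[[t]]),\qquad 0\ne u\in tk[[t]],\quad b(t)\in A(k[[t]]).
\]
Translate it by $(1,b(t)^{-1})$. The triple $(b(t)^{-1}g(t),u,u)$ is a $k[[t]]$-point of $R_\lambda$, because its generic point lies in this closed subscheme of $G\times\mathbb A^2$. The bundle $\lambda^*\cE$ is the Rees bundle of $F_\lambda^\bullet$. Along the translated arc, $\psi$ agrees generically, and hence everywhere, with the isomorphism in the proof of Proposition \ref{prop:divisor}. Setting $t=0$ proves \eqref{eq:value}.

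We deduce that $\psi$ \emph{is constant on the fibers of} $R^\nu(k)\to R(k)$. This is clear over $S^1$. At any point of $R$, the points $s$ and $s'$ lie in the same $A$-orbit, so by equivariance it suffices to consider two points $z_1,z_2$ over $(g,s_\tau,s_\tau)$. Put $b_i=b(z_i)$. By \eqref{eq:unit} we have $b_1^{-1}b_2\in Q\cap A_\tau$. Choose $\lambda\in\Xi$ in the relative interior of $\tau$ and $\zeta\in k^\times$ with $b_2=b_1\lambda(\zeta)$. The element $\lambda(\zeta)$ acts on $\gr_\lambda V$ in the same way through $A$ and through $\rho_\lambda$. So \eqref{eq:value} gives
\[
\psi(z_2)=b_1\lambda(\zeta)\circ\rho_\lambda\bigl(\lambda(\zeta)^{-1}b_1^{-1}g\bigr)=\psi(z_1).
\]
Thus $\psi$ is well defined on $R(k)$. It is the identity at the points $(1,s,s)$, since the unit section lifts to $R^\nu$ and $\psi$ is generically the identity on it.

Suppose that \cond{O} holds for $Y$. Since $\theta$ commutes with $A$ and with $G_\lambda$, formula \eqref{eq:value} also gives
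\begin{equation}\label{eq:theta}
\theta_{s'}\circ\psi(g,s,s')=g\circ\theta_s\qquad\text{for all }(g,s,s')\in R(k)\text{ with }s\in S_Y.
\end{equation}

\smallskip\noindent\emph{Step 4. Descent for $p=0$.} Let $\cO$ be the henselization of $\tX$ at a closed point. As $\mu$ is equidimensional, cutting $G\times S$ by hypersurfaces gives a finite extension of local domains $\cO\subset\cO'$ and a lift $\gamma:\Spec\cO'\to G\times S$. We may assume that $\cO'$ is normal and generically Galois over $\cO$. For each element $\delta$ of the Galois group, the pair $(\gamma,\gamma\delta)$ defines a map $\Spec\cO'\to R$. This map lifts to $R^\nu$, and it sends the closed point to the unit section. By Steps 2 and 3, the Galois action on the generic fiber preserves the free module $\gamma^*\cE$ and is trivial on its closed fiber. Averaging gives an invariant basis. Its $\cO$-span agrees with the reflexive module $\tE\otimes\cO$ at the primes of height one, so the two are equal. Hence $\tE$ is locally free, and $\tf^*\tE=\cE$ on all of $S$.

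Let $Y$ be contained in a color. By \eqref{eq:theta}, the maps $g\circ\theta_s$ define isomorphisms $\tE_y\to\cW_{\pi(y)}$ for the $k$-points $y$ of $\pi^{-1}(Y)$, and these become algebraic on $G\times S_Y$. Since $\mu$ is an $h$-cover, each complete curve in a fiber of $\pi$ is dominated by a smooth complete curve that lifts Zariski locally to $G\times S$. The bundle $\tE$ is trivial on the latter curve. Theorem \ref{thm:GKPT}, applied over each $X_Y$, now shows that $E=\pi_*\tE$ is locally free with $\pi^*E=\tE$. So $\Phi(E)=V$.

\smallskip\noindent\emph{Step 5. Descent for $p>0$.} By Step 3 and Theorem \ref{thm:BS}(a), the isomorphism $\psi$ descends from $R^\nu_\pf$ to $R_\pf$. The cocycle condition holds over $X^o$. It then holds everywhere, because the fiber powers of $\mu$ are open over $\tX$ and perfect schemes are reduced. So the pullback of $\cE$ to $(G\times S)_\pf$ descends to a bundle $\tE^\flat$ on $\tX_\pf$ extending $V^o_\pf$.

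Whenever \cond{O} holds for $Y$, equation \eqref{eq:theta} shows that $g\circ\theta_s$ descends to an isomorphism between $\tE^\flat$ and $\pi^*\cW_\pf$ over $\pi^{-1}(Y)_\pf$. Over the remaining orbits $\pi$ is an isomorphism. Thus $\tE^\flat$ is trivial on all geometric fibers of $\pi$, and these are connected because $X$ is normal. By Theorem \ref{thm:BS}(b), we have $\tE^\flat=\pi^*E^\flat$ for a bundle $E^\flat$ on $X_\pf$, and the isomorphisms just found descend to
\begin{equation}\label{eq:orbit}
E^\flat|_{Y_\pf}\cong\cW_\pf.
\end{equation}

For $\lambda\in\Xi$, the pullback of $E^\flat$ to $(X_\lambda)_\pf$ equals $(E_\lambda)_\pf$, since both become the Rees bundle of $F_\lambda^\bullet$ on $(G\times\aone)_\pf$. In particular $E^\flat$ and $E_\pf$ agree in codimension one. Let $V_K$ be the space of rational sections of $V^o$. As $X$ is normal and $E$ is reflexive, we obtain
\begin{equation}\label{eq:intersect}
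E=E^\flat\cap V_K\qquad\text{inside }V_K\otimes_KK^\pf.
\end{equation}

For large $q$, the bundle $E^\flat$ has local bases in $V_K\otimes K^{1/q}$. They span a locally free $\cO_X^{1/q}$-module $E'$. Identifying $\cO_X^{1/q}$ with $\cO_X$, we see that $E'$ is the reflexive hull of the Frobenius pullback of $E$, so it is $G$-equivariant. The bundle $f^*E'$ and the Frobenius pullback of $\cE$ have equal perfections, and hence are equal, since $S$ is normal. So $\Phi(E')=V^{(q)}$, which proves (b).

\smallskip\noindent\emph{Step 6. Removing the perfection.} Let $p>0$. If $E$ is locally free, we may take $q=1$ in the last paragraph and conclude that $\Phi(E)=V$. It remains to prove that $E$ is locally free in three cases.

If $X$ is smooth, then $\cO_X^{1/q}$ is faithfully flat over $\cO_X$. So $E\otimes\cO_X^{1/q}$ is reflexive and equals $E'$, and $E$ is locally free. Together with Step 4, this proves (a).

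In the other two cases, equivariance reduces us to the generic point $\eta$ of a closed orbit $Y\ne X^o$. Let $\lambda\in\Xi$ satisfy $s_\lambda\in S_Y$, so that $\cO_\lambda$ dominates $\cO_{X,\eta}$. Let $L_\lambda\subset V_K$ be the stalk of $E_\lambda$ at the generic point of $D_\lambda$. \emph{It suffices to find an $\cO_\lambda$-basis $e_1,\dots,e_n$ of $L_\lambda$ contained in $E_\eta$.} Indeed, the determinant of the $e_i$ in a basis of $E^\flat_\eta$ lies in $\cO_{X,\eta}^\pf$ and is a unit in $\cO_\lambda^\pf$, so it is a unit. The $e_i$ are then a basis of $E_\eta^\flat$, and by \eqref{eq:intersect} they are a basis of $E_\eta$.

Suppose that \cond{P} holds. By Corollary \ref{cor:reflexive}, the given map extends to $M\otimes\cL\to E$ on $X_Y$. By Proposition \ref{prop:divisor}, it induces a map to $E_\lambda$ on $X_\lambda$, which is surjective at $\gamma_\lambda(0)$ and hence along $D_\lambda$. So $E_\eta$ generates $L_\lambda$, and it contains a basis. This completes the description of the essential image.

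Finally, suppose that $X$ is boundary split and that \cond{O} holds for $Y$. Take $\lambda$ and $\epsilon$ as in the definition. Iterating $\epsilon$ gives a $K$-linear retraction $\epsilon:K^\pf\to K$ that maps $\cO_{X,\eta}^\pf$ into $\cO_{X,\eta}$ and $\fm_\lambda^\pf$ into $\fm_\lambda$. Then $1\otimes\epsilon$ maps $E_\eta^\flat$ into $E_\eta$, as one checks at the primes of height one.

Because $\theta$ is equivariant for the group \emph{scheme} $G_\lambda$, it identifies $E_\lambda|_{D_\lambda}$ with the pullback of $\cW$, before perfection. The perfection of this identification is the pullback of \eqref{eq:orbit}, since both are given by $g\circ\theta_{s_\lambda}$ at $g\gamma_\lambda(0)$. Choose a basis $w_1,\dots,w_n$ of $\cW_\eta$. Lift it to a basis $(l_i)$ of $L_\lambda$, and also, by \eqref{eq:orbit}, to elements $e_i^\flat\in E_\eta^\flat$. Then $e_i^\flat-l_i\in\fm_\lambda^\pf L_\lambda$. Hence
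\[
e_i=(1\otimes\epsilon)(e_i^\flat)\in E_\eta\qquad\text{satisfies}\qquad e_i-l_i\in\fm_\lambda L_\lambda.
\]
So the $e_i$ form a basis of $L_\lambda$, which proves (c).
\end{proof}

When the groupoid is flat, fewer conditions suffice.

\begin{prop}\label{prop:flat}
Suppose that $X$ is toroidal and that $\mu$ is flat; the latter holds whenever $X$ is toroidal and smooth. Then an object lies in the essential image of $\Phi$ if and only if it satisfies \cond{K}, and $(V,F_\alpha^\bullet)$ satisfies $\mathbf{(C_\lambda)}$ with $\lambda=n_\alpha$ for each ray $\alpha$.
\end{prop}

\begin{proof}
If $X$ is smooth, then $\mu$ is flat because it is equidimensional and $G\times S$ is Cohen--Macaulay. The stated conditions suffice to define $E$ and $\cE$. By flatness $\mu^*E$ is reflexive. It agrees with the pullback of $\cE$ on $G\times S^1$, and hence everywhere. So $E$ is locally free and $f^*E=\cE$.
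\end{proof}

\subsubsection*{Principal bundles}
Let $\Gamma$ be a linear algebraic group, and fix an embedding $\Gamma\subset\GL(V)$ with $\GL(V)/\Gamma$ quasi-affine. One always exists. Starting from any embedding $\Gamma\subset\GL(V_0)$, Chevalley's theorem realizes $\Gamma$ as the stabilizer of a vector in a representation of the reductive subgroup $\GL(V_0)\times\gm$ of $\GL(V_0\oplus k)$. Toric principal bundles, which appear in the next statement, are described in \cite{BDP,KM}.

\begin{cor}\label{cor:principal}
Restriction gives a bijection between the isomorphism classes of
\begin{itemize}
\item $G$-equivariant principal $\Gamma$-bundles on $X$ trivialized at $x$, and
\item pairs consisting of a homomorphism $H\to\Gamma$ and an $A$-equivariant principal $\Gamma$-bundle on $S$ trivialized at $1$, such that the resulting filtered $H$-module $V$ satisfies \cond{K}, \cond{C}, \cond{O} and \cond{P}.
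\end{itemize}
Condition \cond{P} may be omitted in cases \textup{(a)} and \textup{(c)} of Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
A principal $\Gamma$-bundle is a vector bundle $E$ together with a section of the quasi-affine $X$-scheme $\mathrm{Fr}(E)/\Gamma$, where $\mathrm{Fr}(E)$ is the frame bundle. A pair determines $E$ by Theorem \ref{thm:main}, and it determines an equivariant section over $X^o$. We must show that this section extends to $X$; uniqueness and compatibility then follow by density.

Let $X''$ be the closure of the section. The toric bundle gives a lift of the $h$-cover $G\times S\to X$ to $X''$. Hence every valuation-ring point of $X$ with generic point in $X^o$ lifts to $X''$ after an extension of the ring, and $X''\to X$ is proper. Being also quasi-affine and birational, it is an isomorphism, because $X$ is normal.
\end{proof}

\section{Final Remarks}\label{s:remarks}
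We first relate Theorem \ref{thm:main} to the results of \cite{AP} and \cite{Ka}. We then illustrate \cond{O} and show that \cond{P} is not always redundant.

\begin{ex}
Let $p=0$, and let $X$ be toroidal and neutralizable. The local structure theorem lets us choose $T$ and $A$ so that $S$ is the slice of \cite[\S4]{AP}. Then $\mu$ is smooth, and Proposition \ref{prop:flat} applies. For $\lambda=n_\alpha$, the groupoid $R_\lambda$ is $\gm\ltimes\lambda^*\mathcal N$, where $\mathcal N$ is their smooth group scheme with connected fibers. Regularity of $\psi$ can therefore be tested on its Taylor coefficients along the identity section. In characteristic $0$ these are regular if and only if the Lie algebra of $\lambda^*\mathcal N$ preserves the Rees bundle. This is the transversality condition of \cite{AP}, so we recover their main theorem.
\end{ex}

\begin{ex}
Let $p>0$, let $G_0$ be connected and reductive, and let $G=G_0\times G_0$ act on $X^o=G_0$. Every normal embedding of $G_0$ is Frobenius split compatibly with all its orbit closures \cite[Theorem 6.2.7]{BK}. Given an embedding $X$ and $\lambda\in\Xi$, apply this to a proper birational modification of $X$ containing $X_\lambda$, and push the splitting forward to $X$. This shows that $X$ is boundary split. So \cond{K}, \cond{C} and \cond{O} classify the equivariant bundles on every normal group embedding, for instance on every normal reductive monoid. This extends Kato's classification to singular and non-toroidal embeddings in all characteristics. The same argument applies whenever the toroidal embeddings of $X^o$ are split compatibly with their boundary divisors; see \cite{Ta} for splittings of other spherical embeddings.
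\end{ex}

\begin{ex}
Let $\SL_2$ act on $X=\mathbb A^2$, with $x=(1,0)$ and $\lambda(t)=\mathrm{diag}(t,t^{-1})$. Then $H=\mathbb G_a$, the variety $X_\lambda$ is the blow-up of the origin, and $G_\lambda$ is the upper triangular group. The space $k[H]^{i,j}_\lambda$ consists of the polynomials of degree at most $(j-i)/2$. If $c\in H$ acts on $V$ by $\sum c^nN_n$, then \cond{C} says that $N_nF^i\subset F^{i+2n}$, and \cond{O} says that the action of $G_\lambda$ on $\gr V$ extends to $\SL_2$. Every bundle on $\mathbb A^2\setminus0$ extends uniquely to $\mathbb A^2$. So Theorem \ref{thm:main}(a) shows that each $\mathbb G_a$-module has exactly one such filtration, in any characteristic. For $p=0$ it is the Jacobson--Morozov filtration of $N_1$.
\end{ex}

\begin{nex}\label{nex:cone}
Let $Z$ be a projective homogeneous variety of positive dimension for a connected reductive group $G_0$, and let $L$ be an ample linearized line bundle on it. Let $G=G_0\times\gm$ act on the cone $X=\Spec\bigoplus_{n\ge0}H^0(Z,L^n)$. We claim that \emph{\cond{P} follows from the other three conditions if and only if $H^1(Z,L^n)=0$ for all $n>0$.}

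Take $A=\gm$, and let $\lambda$ be the cocharacter that scales $X$. Then $\tX=X_\lambda$ is the total space of $L^{-1}$, with boundary divisor $Z$. The objects satisfying \cond{K}, \cond{C} and \cond{O} are the equivariant bundles $\tE$ on $\tX$ with $\tE|_Z\cong W\otimes\cO_Z$ for a $G$-module $W$. Such an object satisfies \cond{P} exactly when $\tE$ descends to $X$. If all the groups $H^1(Z,L^n)$ vanish, the sections in $W$ lift to every infinitesimal neighborhood of $Z$. They then lift to $\tX$ by the theorem on formal functions, and $\tE$ descends.

Suppose instead that $H^1(Z,L^n)\ne0$ with $n>0$. For large $m$, let $\mathcal K$ be the kernel of the surjection $H^0(Z,L^m)\otimes L^{-m}\to\cO_Z$. By Serre vanishing, $\Hom(\mathcal K,L^n)\to H^1(Z,L^n)$ is surjective. Put $M=\Hom(\mathcal K,L^n)^*$. Pushing out along $\mathcal K\to M\otimes L^n$ gives an equivariant extension of $\cO_Z$ by $M\otimes L^n$ whose class in $M\otimes H^1(Z,L^n)$ is non-zero. Pull it back to $\tX$, where $L^n$ becomes the $n$-th power of the ideal of $Z$, and push out along the inclusion of this ideal in $\cO_{\tX}$. We obtain an equivariant extension
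\[
0\longrightarrow M\otimes\cO_{\tX}\longrightarrow\tE\longrightarrow\cO_{\tX}\longrightarrow0
\]
that splits equivariantly over $Z$. So it satisfies \cond{K}, \cond{C} and \cond{O}. Its class in $H^1(\tX,M\otimes\cO_{\tX})=\bigoplus_{j\ge0}M\otimes H^1(Z,L^j)$ is non-zero. If $\tE$ came from the affine variety $X$, the surjection onto $\cO_{\tX}$ would descend and split. So $\tE$ does not descend, which proves the claim.

This case occurs in every characteristic $p>0$. Let $q\ge4$ be a power of $p$, and let
\[
Z=\{x_0^qy_0+x_1^qy_1+x_2^qy_2=0\}\subset\PP^2\times\PP^2,\qquad L=\cO(1,1).
\]
The group $\SL_3$ acts transitively on $Z$, through the standard representation on the first factor and the Frobenius twist of its dual on the second. This is one of the varieties of unseparated flags of \cite{HL}; cones over such varieties are used as a source of bad singularities in \cite{To}. The sequence $0\to\cO(1-q,0)\to\cO(1,1)\to L\to0$ gives
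\[
H^1(Z,L)\cong H^2(\PP^2,\cO(1-q))\ne0.
\]
The object constructed above has the same filtered vector space, and the same $G_\lambda$-module $\gr_\lambda V$, as the bundle $X\times(M\oplus k)$. Thus no condition on these two pieces of data can replace \cond{P}.
\end{nex}

We do not know whether \cond{P} is redundant for every locally Frobenius split spherical variety, nor whether the power $q$ in Theorem \ref{thm:main}(b) can be bounded in terms of $X$ alone.

\begin{footnotesize}
\begin{thebibliography}{GKPT}
\bibitem[AB]{AB} V.~Alexeev and M.~Brion, \emph{Stable reductive varieties II: projective case}, Adv. Math. \textbf{184} (2004), 380--408.
\bibitem[As]{As} A.~Asok, \emph{Equivariant vector bundles on certain affine $G$-varieties}, arXiv:math/0604344.
\bibitem[AP]{AP} A.~Asok and J.~Parson, \emph{Equivariant sheaves on some spherical varieties}, arXiv:0908.3906.
\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.
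\bibitem[BDP]{BDP} I.~Biswas, A.~Dey and M.~Poddar, \emph{Tannakian classification of equivariant principal bundles on toric varieties}, Transform. Groups \textbf{25} (2020), 1009--1035.
\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.
\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).
\bibitem[GKPT]{GKPT} D.~Greb, S.~Kebekus, T.~Peternell and B.~Taji, \emph{Nonabelian Hodge theory for klt spaces and descent theorems for vector bundles}, Compos. Math. \textbf{155} (2019), 289--323.
\bibitem[HL]{HL} W.~Haboush and N.~Lauritzen, \emph{Varieties of unseparated flags}, Contemp. Math. \textbf{153} (1993), 35--57.
\bibitem[Ka]{Ka} S.~Kato, \emph{Equivariant vector bundles on group completions}, J. Reine Angew. Math. \textbf{581} (2005), 71--116.
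\bibitem[KM]{KM} K.~Kaveh and C.~Manon, \emph{Toric principal bundles, piecewise linear maps and Tits buildings}, Math. Z. \textbf{302} (2022).
\bibitem[Kl]{Kl} A.~A.~Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.
\bibitem[Kn91]{Kn91} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.
\bibitem[Kn93]{Kn93} F.~Knop, \emph{\"Uber Bewertungen, welche unter einer reduktiven Gruppe invariant sind}, Math. Ann. \textbf{295} (1993), 333--363.
\bibitem[MT]{MT} L.~Mason-Brown and J.~Tao, \emph{Equivariant vector bundles on varieties with codimension-one orbits}, arXiv:2202.09600.
\bibitem[Ta]{Ta} R.~Tange, \emph{Embeddings of spherical homogeneous spaces in characteristic $p$}, arXiv:1603.04705.
\bibitem[To]{To} B.~Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay}, J. Algebraic Geom. \textbf{28} (2019), 751--771.
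\end{thebibliography}
\end{footnotesize}
\end{document}
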